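\documentclass[nofootinbib,letterpaper,aps,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\cal F}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\vn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Purification of Harmonic Mixtures and State Reconstruction from {\em Three} Unbiased Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhara and Hari Dass showed that a qubit state is well reconstructed by mixing its post-measurement states equally and keeping the leading eigenvector. We treat the same problem for a Haar-random pure state in large dimension $d$, measured in a fixed number $k$ of mutually unbiased bases. The bases may be any $k$ members of a complete set, or an explicit triple that exists in every dimension. The equal mixture then gives vanishing fidelity. If the {\em harmonic} mean of the post-measurement states is purified instead, the fidelity converges to an explicit constant, which is positive exactly when $k\ge3$. A simple iteration started from this state drives the fidelity to one. Thus three fixed unbiased bases, $d^{1+\epsilon}$ copies and one diagonalisation suffice to reconstruct all but a vanishing fraction of pure states. The proof also establishes, for random signals, the value of the optimal spectral overlap that had been observed numerically for coded diffraction patterns.
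\end{abstract}
\maketitle

\section{Introduction}

We use the word {\it purification} as in \cite{dh}, for a rule that assigns a pure state to a mixed one. Dhara and Hari Dass compared two such rules. Protocol A, due to Sudarshan, preserves probabilities. Protocol B selects the eigenvector with the largest eigenvalue. They applied both to the state left after measuring one, two or three spin components of a qubit. They found that B is never worse than A averaged over its free phase, and that with three components B returns the initial state.

In dimension $d$ the spin components become mutually unbiased bases (MUBs). A complete measurement needs $d+1$ of them, so three bases form a very partial measurement. We show that three are nevertheless enough for typical states. The equal mixture used in \cite{dh} has to be replaced by a harmonic mean, and protocol B has to be followed by a refinement which we call protocol C.

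It is known that a few specially designed or generic bases determine a pure state. Four or five do so for all states \cite{four,five}, and three for almost all \cite{three}. Stability independent of $d$ has been proved for a constant number of {\em Haar-random} bases \cite{vor}, most recently five \cite{liliu,xyz}. Finding explicit bases with such a guarantee is listed as open in \cite{xyz}. Our result gives explicit bases for typical states. For incomplete sets of MUBs some restriction on the state is unavoidable, because the vectors of an omitted basis all give the same data. For Fourier measurements with random masks, the best guarantee we know uses $O(\ln d)$ masks to recover an arbitrary fixed signal exactly \cite{hl}. We obtain any prescribed fidelity for a random signal with three phase masks.

The closest earlier work concerns spectral methods for phase retrieval. The weights in the harmonic mean are equivalent to the optimal weights of \cite{lal}. Ma {\it et al.} \cite{ma} derived the resulting overlap for a Haar-distributed isometry, using the transfer matrix that we also use. They observed numerically that the same value holds for masked Fourier measurements. The existing proofs need rotational invariance \cite{dbmm,zhang}. For randomly subsampled Hadamard matrices, Ref.~\cite{db} controls a fixed number of linear iterations from a start already correlated with the signal. This does not locate the leading eigenvector. Protocol C belongs to the vector approximate message passing family \cite{vamp}, whose thresholds for rotationally invariant matrices were studied in \cite{mlkz}.

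Our main new ingredient is a sharp norm estimate for powers of the transfer matrix. It holds for {\em deterministic} bases, with the state as the only source of randomness. Section II defines the schemes and states the results. Section III proves the norm estimate, and Section IV applies it to state reconstruction.

\section{Measurements and Purification Schemes}

\subsection{The measured bases}

Let $|a_\alpha\ra$, $\alpha=1,\dots,n=kd$, be the vectors of $k$ orthonormal bases of ${\mathbb C}^d$. Throughout, $k$ is fixed and $d\to\infty$. Define $(Au)_\alpha=\la a_\alpha|u\ra$ and $G=AA^\dagger-1$. Since $A^\dagger A=k$,
\begin{equation}\label{G2}
GA=(k-1)A,\qquad G^2=(k-2)G+(k-1),\qquad G_{\alpha\alpha}=0 .
\end{equation}
Let ${\bf 1}$ be the vector of ones, and put
\[
Q_{\alpha\beta}=|G_{\alpha\beta}|^2,\qquad Q'_{\alpha\beta}=(G_{\alpha\beta})^2,\qquad Q_0=Q-(k-1){\bf 1}{\bf 1}^\dagger/n .
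\]
The rows of $Q$ sum to $k-1$, so $Q_0{\bf 1}=0$. We assume that for some constants $C$ and $\kappa$
\begin{equation}\label{hyp}
|G_{\alpha\beta}|\le\mu:=(\ln d)^C/\sqrt d,\qquad \|Q_0\|\le\kappa,\qquad\|Q'\|\le\kappa .
\end{equation}
For $k\ge3$ we require $1\le\kappa<k-1$. For $k=2$ we take $\kappa=1$, which is always allowed because both norms are at most $\|Q\|=1$. For MUBs, $\|Q_0\|=1$. Three families satisfy (\ref{hyp}).

(a) {\it Any $k$ bases from any complete set of MUBs.} The matrix $1+Q'$ is the Gram matrix of the vectors $|a_\alpha\ra^{\otimes2}$. Over a complete set, the projectors on these vectors sum to twice the projector on the symmetric subspace \cite{kr}. Hence $0\le1+Q'\le2$, and $\kappa=1$ will do.

(b) {\it A triple in every dimension.} Let $\omega=e^{2\pi i/d}$ and $c(x)=e^{i\pi x(x+d)/d}$. Take the bases
\[
|j\ra,\qquad d^{-1/2}\sum_x\omega^{jx}|x\ra,\qquad d^{-1/2}\sum_xc(x)\omega^{jx}|x\ra .
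\]
For $d=2$ these are the eigenbases of $S_z,S_x,S_y$. Since $c(x+j)=c(x)c(j)\omega^{xj}$, each overlap matrix is $\omega^{\pm jj'}/\sqrt d$ up to row and column phases. The matrix $\omega^{2jj'}/d$ has norm at most $\sqrt{2/d}$, so $\|Q'\|\to0$.

(c) {\it Fourier bases multiplied by independent uniform phase masks}, with probability tending to one. Here the blocks of $G$, $Q$ and $Q'$ are circulant. Let $c$ be the ratio of two masks. The entries of the block of $G$ are $d^{-1}\sum_xc(x)\omega^{jx}$. The eigenvalues of the blocks of $Q$ and $Q'$ are $d^{-1}\sum_xc(x)\bar c(x-j)$ and $d^{-1}\sum_xc(x)c(j-x)$. Apart from the eigenvalue $1$ of $Q$ at $j=0$, each sum splits into at most three sums of independent centred terms. Hoeffding's inequality bounds them all by $O(\ln d/\sqrt d)$.

Some condition on $Q'$ is necessary. For real bases $\|Q'\|=k-1$, and $\psi$ and $\bar\psi$ give identical data.

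\subsection{Post-measurement states and Protocols A and B}

Let $\psi$ be Haar distributed and $p_\alpha=|\la a_\alpha|\psi\ra|^2$. Measuring basis $b$ leaves the state $\rho_b=\sum_{\alpha\in b}p_\alpha|a_\alpha\ra\la a_\alpha|$. The unbiased mixture of \cite{dh} and the {\em harmonic mixture} are
\begin{equation}
\rho_{unb}=\frac1k\sum_b\rho_b,\qquad \rho_{har}\propto\Big(\sum_b\rho_b^{-1}\Big)^{-1}.
\end{equation}
Protocol A maps a state with eigenvalues $q_i$ and eigenvectors $|e_i\ra$ to $\sum_i\sqrt{q_i}\,e^{i\phi_i}|e_i\ra$, with uniform random phases. Protocol B maps it to the leading eigenvector. The fidelity of an output $u$ is $\F=|\la u|\psi\ra|^2$.

In $\rho_{har}$ we allow $p_\alpha$ to be replaced by positive estimates $\hat p_\alpha$. We only ask that, for some $\delta>0$ and with probability tending to one,
\begin{equation}\label{data}
\max_\alpha|\hat p_\alpha-p_\alpha|\le d^{-1-\delta}.
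\end{equation}
Suppose that $N=d^{1+\epsilon}$ copies are measured in each basis, with counts $N_\alpha$. Since $\max p_\alpha=O(\ln d/d)$, Bernstein's inequality shows that $\hat p_\alpha=(N_\alpha+1)/(N+d)$ satisfies (\ref{data}). Order $d$ copies are needed by any method \cite{hay}. We write $\hat y_\alpha=d\hat p_\alpha$.

The fidelities are expressed through an exponential variable $y$ of mean one. For $\tau>0$ put
\begin{equation}\label{tdef}
r(y)=\frac y{y+\tau},\qquad m(\tau)=\E r,\qquad t(y)=\frac{r(y)}m-1,\qquad \ell(\tau)=\E[yt],\qquad\sigma^2=\E t^2 .
\end{equation}
We have $yr=y-\tau r$, $\tau r'=(1-r)^2$, $\E r'=\E r$ and $\tau\partial_\tau r=-r(1-r)$. These give
\begin{equation}\label{ids}
\frac1m=1+\tau+\ell,\qquad\sigma^2=\tau(1-\ell)-\ell^2,\qquad\tau\frac{d\ell}{d\tau}=\ell-\sigma^2,\qquad\E[y(t-\ell)^2]=\tau(\ell-\sigma^2).
\end{equation}
By Cauchy--Schwarz, $d(1/m)/d\tau=\E[y/(y+\tau)^2]/m^2>1$. So $\ell$ is strictly increasing and $\sigma^2<\ell$. Its limits are $0$ as $\tau\to0$ and $1$ as $\tau\to\infty$, where $t\to y-1$. Cauchy--Schwarz also gives $\ell^2\le\sigma^2$, whence
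\begin{equation}\label{lbound}
\ell(\tau)\le\sqrt{\tau/2}.
\end{equation}
For $k\ge3$ define $\tau_k$ by $\ell(\tau_k)=1/(k-1)$.

\subsection{Purification Protocol C}

For $s>0$ let $v=s^2/(1+s^2)$ and $J=m(s^2/2)/2$. Define
\begin{equation}\label{Phi}
\Phi_s(y,\xi)=\chi+\frac1J\,\frac{\chi\,(y-|\chi|^2-v)}{v+2|\chi|^2},\qquad\chi=\frac\xi{1+s^2}.
\end{equation}
Let $u$ be the result of applying protocol B to $\rho_{har}$. Start from $s_0^2=\tau_k$ and $\xi^0_\alpha\propto(1+\tau_k/\hat y_\alpha)\la a_\alpha|u\ra$, scaled so that $\|\xi^0\|^2=n(1+\tau_k)$. With $\Phi$ acting entrywise, iterate
\begin{equation}\label{C}
\xi^{j+1}=\frac{G\,\Phi_{s_j}(\hat y,\xi^j)}{k-1},\qquad s_{j+1}^2=\frac{s_j^2}{k-1}\Big(1+\frac{2\ell(s_j^2/2)}{1+s_j^2}\Big).
\end{equation}
The output after $j$ steps is $A^\dagger\xi^j$, normalised.

We shall establish the following, with all limits taken in probability.

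\medskip\noindent{\bf Theorem.} {\it Assume (\ref{hyp}) and (\ref{data}).

(i) Protocols A and B applied to $\rho_{unb}$ have $\F\to0$.

(ii) Protocol B applied to $\rho_{har}$ has $\F\to0$ for $k=2$, while for $k\ge3$
\begin{equation}\label{Fk}
\F\to\F_k=\frac k{k+(k-1)\tau_k}.
\end{equation}

(iii) For $k\ge3$ and each fixed $j$, the output of protocol C after $j$ steps satisfies}
\begin{equation}\label{FC}
1-\F\le\tau_k\Big(\frac3{2(k-1)}\Big)^j+o(1).
\end{equation}

In terms of the exponential integral, $m=1-\tau e^\tau E_1(\tau)$. This gives $\tau_3\approx1.13$, $\F_3\approx0.57$, $\F_4\approx0.76$ and $\F_5\approx0.84$. The value (\ref{Fk}) agrees with the one found in \cite{ma} for Haar isometries.

\section{Transfer Matrix Formalism}

Write $\psi=g/\|g\|$ with $g$ a standard complex Gaussian vector. Put $z=Ag$ and $y_\alpha=|z_\alpha|^2$. Then $z$ has covariance $1+G$, and $Gz=(k-1)z$.

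In this section $t$ may be any real function with $\E t=0$. Both $t$ and the auxiliary functions $\varphi(y)$ are bounded and smooth, with bounded derivatives. We write $[x]$ for the diagonal matrix with entries $x_\alpha$, and $\circ$ for the entrywise product. Define
\[
T=[t(y)],\qquad K=GT,\qquad X_j=K^jG=X_j^\dagger,\qquad\lambda=(k-1)\ell,\qquad R^2=(k-1)\sigma^2 .
\]
We call $K$ the transfer matrix. With $\zeta_\alpha=z_\alpha(t(y_\alpha)-\ell)$ we have $Tz=\ell z+\zeta$, and therefore
\begin{equation}\label{Kz}
K^jz=\lambda^jz+\sum_{i<j}\lambda^{j-1-i}X_i\zeta .
\end{equation}

Let $L=\lceil(\ln\ln d)^2\rceil$. We write $Y\prec a$ if $(\E|Y|^q)^{1/q}\le e^{\varepsilon L}a$ for every fixed $\varepsilon>0$, every $q$ bounded by a fixed power of $\ln d$, and all large $d$. Such bounds are understood to be uniform in all indices. They absorb powers of $\ln d$ and are preserved by products of boundedly many factors and by maxima over $d^{O(1)}$ terms. By Markov's inequality they imply $|Y|\le e^{2\varepsilon L}a$, except with probability smaller than any power of $1/d$.

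A quantity is {\em negligible} if it is $\prec d^{-\delta}$ for some $\delta>0$. It stays negligible when multiplied by $(\ln d)^{O(L)}=d^{o(1)}$.

The aim of this section is the following estimate.

\medskip\noindent{\bf Proposition.} {\it Let $\theta\ge\max(R,\kappa|\ell|)$ and $\Lambda\ge\max(\theta,|\lambda|)$ be positive constants. Let $3\le j\le L$ and $j-1=a+b$ with $|a-b|\le1$. Then}
\begin{equation}\label{prop}
\|X_j\|\prec\Lambda^j,\qquad\|X_j\zeta\|\prec(\theta\Lambda)^{j/2}\sqrt n,\qquad\Big\|X_j-\frac{\lambda\ell}nX_{a-1}zz^\dagger X_b\Big\|\prec(\theta\Lambda^3)^{j/4}.
\end{equation}

\subsection{Matrix elements}

Say that a function of one standard complex Gaussian has {\em rank} $\nu$ if it is orthogonal to all polynomials in $z,\bar z$ of degree less than $\nu$. A centred function of $y$ has rank 2. An odd function has rank 1. The function $z\varphi(y)$ has rank 3 if $\E[y\varphi]=0$, and in particular $\zeta$ has rank 3.

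We need a variant of a lemma of Taqqu \cite{taq}. {\it For $V$ distinct indices with $10V^2\mu\le1$, and functions $h_i$ of rank $\nu_i$,}
\begin{equation}\label{taqqu}
\Big|\E\prod_ih_i(z_{\alpha_i})\Big|\le2(10V^2\mu)^{\sum\nu_i/2}\prod_i\|h_i\|_{L^2}.
\end{equation}
To see this, multiply the off-diagonal covariances by a complex parameter $s$. Consider the resulting Gaussian density relative to the product measure. For $|s|\le(10V^2\mu)^{-1}$ the perturbation of the covariance has norm at most $1/(10V)$. The density is then analytic in $s$ and has $L^2$ norm at most 2. Its coefficient of $s^l$ is a polynomial of degree at most $2l$, so the expectation vanishes to order at least $\sum\nu_i/2$ at $s=0$. The Schwarz lemma gives (\ref{taqqu}).

A {\em word} is a product $W=G[\varphi_1(y)]G\cdots[\varphi_j(y)]G$ with $0\le j\le2L$ and uniformly bounded centred $\varphi_i$.

\medskip\noindent{\bf Lemma 1.} {\it For a word $W$ and a vector $x_\alpha=z_\alpha\varphi(y_\alpha)$,}
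\begin{equation}\label{word}
W_{\alpha\beta}\prec d^{-1/2+o(1)},\qquad\E|x^\dagger W\zeta|^2\le d^{3/2+o(1)}.
\end{equation}

To prove the first bound, expand $|W_{\alpha\beta}|^q$ for even $q$. There are $qj$ summed indices and $q(j+1)$ factors of $G$. Group the terms by the partition of the index positions into blocks of equal indices. There are at most $(qj)^{qj}$ partitions. A partition with $s$ singletons has at most $(qj+s)/2$ blocks, and each singleton carries a function of rank 2. By (\ref{taqqu}) it contributes at most
\[
(qL)^{O(qL)}\,n^{(qj+s)/2}\mu^{q(j+1)+s}=(q\ln d)^{O(qL)}\mu^q .
\]
This gives the first bound.

For the second, the four end indices are summed as well. Consider a block whose index occurs $e$ times in the factors $G$ and whose function has rank $\nu$. It contributes $n\mu^{(e+\nu)/2}$, which is at most $d^{o(1)}$ if $e+\nu\ge4$. This covers an interior singleton ($e=\nu=2$), a singleton carrying $\zeta$ ($e=1$, $\nu=3$), every block with $e=3$ (its function is odd), and every block with $e\ge4$. The remaining blocks are singletons carrying $x$ and pairs of end positions. There are at most three of these, and each contributes $d^{1/2+o(1)}$. This proves the lemma.

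From (\ref{G2}),
\[
X_j^2=R^2X_{j-1}^2+(k-2)X_{2j}+(k-1)X_{j-1}(T^2-\sigma^2)X_{j-1}.
\]
So $X_j^2$ equals $(k-1)R^{2j}$ plus $O(L)$ words with coefficients $e^{O(L)}$. Lemma 1 now gives, for $j\le L$,
\begin{equation}\label{rows}
\max_\alpha\|X_je_\alpha\|\prec\theta^j .
\end{equation}
It also gives, with probability tending to one and simultaneously for $j\le L$,
\begin{equation}\label{scal}
\|X_j\zeta\|^2=(k-1)R^{2j}\|\zeta\|^2+O(d^{4/5}),\qquad z^\dagger K^jz=\lambda^j\|z\|^2+O(d^{4/5}).
\end{equation}
The last relation uses (\ref{Kz}).

\subsection{Integration by parts for matrices}

Let $\partial_\beta,\bar\partial_\beta$ be the derivatives in $z_\beta,\bar z_\beta$, and let $D_\gamma=\sum_\beta(1+G)_{\gamma\beta}\bar\partial_\beta$. If $f=zh-\bar\partial h$, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E[f(z_\gamma)\Psi]=\E[h(z_\gamma)D_\gamma\Psi].
\end{equation}
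Put $\tilde\varphi(y)=\int_0^\infty\varphi(y+s)e^{-s}ds$, so that $\tilde\varphi-\tilde\varphi'=\varphi$ and $\E\tilde\varphi=\E[y\varphi]$. We use two pairs:
\begin{equation}\label{pairs}
(f,h)=(z\varphi,\ \tilde\varphi),\qquad\qquad(f,h)=(\varphi,\ \bar z\tilde\varphi/y)\quad\hbox{if }\E\varphi=0 .
\end{equation}
In the second case $\tilde\varphi(0)=0$, so $\tilde\varphi/y$ is again smooth with bounded derivatives.

For a family of matrices $Y=(Y_\gamma)$ let
\[
\vn Y^2=\max\Big(\Big\|\sum_\gamma Y_\gamma Y_\gamma^\dagger\Big\|,\ \Big\|\sum_\gamma Y_\gamma^\dagger Y_\gamma\Big\|\Big).
\]
For $Y_\gamma=Pe_\gamma e_\gamma^\dagger P'$ one has directly
\begin{equation}\label{vn}
\vn Y\le\max\Big(\|P\|\max_\gamma\|e_\gamma^\dagger P'\|,\ \|P'\|\max_\gamma\|Pe_\gamma\|\Big)\le\|P\|\,\|P'\|.
\end{equation}

\medskip\noindent{\bf Lemma 2.} {\it Let $M$ and $Y_\gamma$ be smooth matrix functions of $z$, of size at most $n\times n$, with polynomially bounded derivatives. Suppose that for one of the pairs (\ref{pairs})
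\[
M=\sum_\gamma\big(f(z_\gamma)Y_\gamma-h(z_\gamma)D_\gamma Y_\gamma\big)+{\cal E}.
\]
If $\|{\cal E}\|\prec c_0$, $\vn Y\prec c_1$ and $\vn{\partial M},\vn{\bar\partial M}\prec c_2$, then $\|M\|\prec c_0+\sqrt{c_1c_2}$.}
\medskip

The proof is modelled on moment proofs of the noncommutative Khintchine inequality \cite{lpp}. Let $U_\gamma=h(z_\gamma)Y_\gamma$ and $\Psi=(M^\dagger M)^{p-1}M^\dagger$. By (\ref{ibp}),
\[
\E\,\tr|M|^{2p}=\E\,\tr({\cal E}\Psi)+\sum_\gamma\E\,\tr(U_\gamma D_\gamma\Psi).
\]
The last sum consists of $2p-1$ terms $\sum_\gamma\tr(U_\gamma PV_\gamma P')$. Here $V_\gamma$ is $D_\gamma M$ or $D_\gamma M^\dagger$, and $P,P'$ together contain $2p-2$ factors $M$ or $M^\dagger$. We have $\vn U\prec c_1$. Since $\|1+G\|=k$, we also have $\vn V\prec c_2$.

The map $P\mapsto\sum U_\gamma PV_\gamma$ and its dual $P'\mapsto\sum V_\gamma P'U_\gamma$ are both bounded by $\vn U\vn V$ in operator norm. By duality and interpolation the same bound holds in every Schatten norm. H\"older's inequality then bounds each term by $\vn U\vn V\,\tr|M|^{2p-2}$.

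Take $p\ge\ln n$, bounded by a power of $\ln d$, and put $x=(\E\,\tr|M|^{2p})^{1/2p}$. A second use of H\"older's inequality gives $x^{2p}\le e^{\varepsilon L}(c_0x^{2p-1}+c_1c_2x^{2p-2})$. This proves the lemma. It holds equally with $z$ and $\bar z$ interchanged and $G$ replaced by $G^T$ in $D_\gamma$.

\subsection{Powers of the transfer matrix}

We now prove the Proposition. Put $w=zt'(y)$ and $h=\bar z\tilde t(y)/y$. Then
\begin{equation}\label{der}
\bar\partial_\beta X_j=w_\beta\sum_{i+l=j-1}X_ie_\beta e_\beta^\dagger X_l ,
\end{equation}
and $\partial_\beta X_j$ is the same with $\bar w_\beta$. For any $a+b=j-1$ we have $X_j=\sum_\gamma t(y_\gamma)Y_\gamma$ with $Y_\gamma=X_ae_\gamma e_\gamma^\dagger X_b$. The associated correction $\Delta=\sum_\gamma h_\gamma D_\gamma Y_\gamma$ is
\begin{equation}\label{drift}
\Delta=\sum_{i+l=a-1}X_i[w]\big(X_l\circ(1+G^T)\big)[h]X_b+\sum_{i+l=b-1}X_a[h]\big(X_l\circ(1+G)\big)[w]X_i .
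\end{equation}

{\it Step 1: the terms with $l\ge1$ are negligible.} By Lemma 1, each entrywise product in (\ref{drift}) has Hilbert--Schmidt norm $\prec d^{o(1)}$. Hence so does $\Delta$.

For $j\ge1$ apply Lemma 2 to $M=X_j\circ G$, with the family $Y_\gamma\circ G$. Each member of this family is $G$ multiplied on both sides by diagonal matrices whose entries are entries of words. So it has norm $\prec d^{-1+o(1)}$. By (\ref{der}) the same is true of each derivative of $M$. Thus we may take $c_1=c_2=d^{-1/2+o(1)}$. The remainder ${\cal E}=\Delta\circ G$ has norm at most $\mu\|\Delta\|_{HS}$.

So $X_j\circ G$ is negligible in norm, and likewise $X_j\circ G^T$. The diagonal part $X_j\circ1$ is negligible by Lemma 1. For $a,b\ge1$ it follows that $\Delta$ differs negligibly from
\begin{equation}\label{D0}
\Delta_0=X_{a-1}[w]Q[h]X_b+X_a[h]Q'[w]X_{b-1}.
\end{equation}

In the next two steps we assume that, for some constant $\Gamma\ge\Lambda$,
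\begin{equation}\label{boot}
\|X_j\|\prec\Gamma^j\qquad(j\le L).
\end{equation}
This is certainly true for large $\Gamma$.

{\it Step 2: the factors next to $Q$ and $Q'$.} Let $S$ be a deterministic matrix with $\|S\|\le1$ and rows of norm at most $d^{-1/2+o(1)}$. We claim that for $1\le a\le L$
\begin{equation}\label{vec}
\big\|X_a[z\varphi]S-\E[y\varphi]\,X_{a-1}[zt']QS\big\|\prec(\theta\Gamma)^{a/2}.
\end{equation}
Use Lemma 2 with the first pair in (\ref{pairs}) and the family $X_ae_\gamma e_\gamma^\dagger S$. By (\ref{rows}) and (\ref{vn}) we may take $c_1=\theta^a$. By (\ref{vn}), (\ref{der}) and (\ref{boot}) we may take $c_2=\Gamma^a$. The correction term is
\[
\sum_{i+l=a-1}X_i[w]\big(X_l\circ(1+G^T)\big)[\tilde\varphi]S .
\]
By Step 1 it differs negligibly from $X_{a-1}[w]Q[\tilde\varphi]S$. Moreover $Q[\tilde\varphi-\E\tilde\varphi]S$ is negligible. This follows from Lemma 2 with the constant family $Qe_\gamma e_\gamma^\dagger S$, for which $c_1=c_2=d^{-1/2+o(1)}$. So ${\cal E}$ is negligible, and (\ref{vec}) follows.

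Taking $S={\bf 1}/\sqrt n$ gives
\begin{equation}\label{r3}
\|X_a(z\varphi)\|\prec(\theta\Gamma)^{a/2}\sqrt n\qquad\hbox{if }\E[y\varphi]=0 .
\end{equation}
Next take $S_i=(Q_0/\kappa)^i$, $i\ge1$, for which $QS_i=\kappa S_{i+1}$. Since $\E[yt']=\ell$, each use of (\ref{vec}) after the first lowers $a$ by one and produces a factor $\kappa|\ell|\le\theta\le\sqrt{\theta\Gamma}$. Summing the at most $L$ errors gives the first of the bounds
\begin{equation}\label{side}
\|X_a[z\varphi]Q_0\|\prec(\theta\Gamma)^{a/2},\qquad\|X_a[\bar z\varphi]Q'\|\prec(\theta\Gamma)^{a/2}.
\end{equation}
For the second, interchange $z$ and $\bar z$. This turns $G\circ G^T=Q$ in (\ref{vec}) into $G\circ G=Q'$, and we take $S_i=(Q'/\kappa)^i$.

{\it Step 3: integration by parts in the middle factor.} Let $|a-b|\le1$, and apply Lemma 2 to $M=X_j-\Delta_0$ with the family $Y_\gamma$. The remainder is negligible by Step 1. By (\ref{rows}) and (\ref{vn}) we may take $c_1=(\theta\Gamma)^{j/2}$.

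Each derivative of $M$ is a sum of $O(L)$ terms $Pe_\beta e_\beta^\dagger P'$ with coefficients $\prec1$. Together $P$ and $P'$ contain at most three factors $X_i$, whose indices sum to $j-O(1)$. So we may take $c_2=\Gamma^j$, and
\[
\|X_j-\Delta_0\|\prec(\theta\Gamma^3)^{j/4}.
\]
In (\ref{D0}) write $Q=Q_0+(k-1){\bf 1}{\bf 1}^\dagger/n$. By (\ref{boot}) and (\ref{side}), the terms with $Q_0$ and $Q'$ obey the same bound. What remains is $(k-1)n^{-1}(X_{a-1}w)(X_b\bar h)^\dagger$. Both $w-\ell z$ and $\bar h-\ell z$ satisfy the condition in (\ref{r3}). Therefore
\begin{equation}\label{r1}
\Big\|X_j-\frac{\lambda\ell}nX_{a-1}zz^\dagger X_b\Big\|\prec(\theta\Gamma^3)^{j/4}.
\end{equation}

{\it Step 4: lowering $\Gamma$.} By (\ref{Kz}) and (\ref{r3}), $\|X_az\|=(k-1)\|K^az\|\prec(\Lambda\Gamma)^{a/2}\sqrt n$. So (\ref{r1}) shows that (\ref{boot}) holds with $(\Lambda\Gamma^3)^{1/4}$ in place of $\Gamma$. Finitely many repetitions bring $\Gamma$ below $e^\varepsilon\Lambda$, for any given $\varepsilon$. By the definition of $\prec$, (\ref{boot}) therefore holds with $\Gamma=\Lambda$. Equations (\ref{r3}) and (\ref{r1}) then complete the proof of the Proposition.

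\section{State Reconstruction and Efficiency of Purifications}

\subsection{The unbiased mixture}

The phase-averaged fidelity of protocol A is $\la\psi|\rho_{unb}|\psi\ra=k^{-1}\sum_\alpha p_\alpha^2$. Its Haar mean is $2/(d+1)$.

For protocol B, note that $\rho_{unb}$ is proportional to $M=A^\dagger[y]A$. The largest eigenvalue $M_+$ is at least $\max y_\alpha\ge(1-o(1))\ln d$, because the $y_\alpha$ of one basis are independent. On the other hand $\E\|Mg\|^2\le k\sum_\alpha\E y_\alpha^3=6k^2d$. The leading eigenvector satisfies $M_+|\la u|g\ra|\le\|Mg\|$. So $\F$ is at most of order $k^2/\ln^2d$ in probability. This proves (i).

\subsection{The harmonic mixture: three or more bases measured}

Protocol B selects the {\em lowest} eigenvector of the positive matrix $H=A^\dagger[1/\hat y]A$. Take $t$ from (\ref{tdef}), and from now on evaluate $T$ at $\hat y$. Define
\begin{equation}\label{Etau}
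E(\tau)=\frac1\tau\Big(\frac{k-1}m-k\Big)=k-1-\frac{1-\lambda(\tau)}\tau .
\end{equation}
For any $u\in{\mathbb C}^d$ put $\xi=[1+\tau/\hat y]Au$. Then $A^\dagger\xi=(k+\tau H)u$ and $T\xi=Au/m-\xi$. Using (\ref{G2}) we get the exact relation
\begin{equation}\label{link}
(K-1)\xi=\tau A\big(E(\tau)-H\big)u .
\end{equation}

We first show that {\it with probability tending to one, $H$ has at most one eigenvalue below some constant larger than $k-1$, and any such eigenvalue is $k-1+o(1)$.}

Choose $\tau_0>0$ with $E(\tau_0)\le0$. For $\tau\le\tau_k$ we have $R^2<\lambda\le1$ and $\kappa\ell\le\kappa/(k-1)<1$. So there are $c>0$ and $\tau_1>\tau_k$ such that the Proposition applies on $[\tau_0,\tau_1]$ with $\theta=e^{-c}$ and $\Lambda=e^{c/100}$.

Apply it on a grid of mesh $1/d$. By (\ref{data}) and the concentration of $\|g\|^2$, $\max|\hat y_\alpha-y_\alpha|$ is bounded by a negative power of $d$. So passing from the grid to all $\tau$, and from $y$ to $\hat y$, costs only a negative power of $d$. The same remark applies to (\ref{scal}). With probability tending to one we thus have, for all $\tau\in[\tau_0,\tau_1]$ and $j\le L+1$,
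\begin{equation}\label{event}
\|K^j\|\le e^{cL/50},\qquad\|X_L\zeta\|\le e^{-cL/3}\sqrt n,\qquad\|X_L-xz^\dagger X_b\|\le e^{-cL/5}.
\end{equation}
Here $a+b=L-1$, and $x$ is a multiple of $K^{a-1}z$ with $\|x\|\le e^{cL/50}/\sqrt n$.

Let $\xi$ be a unit vector with $\|K\xi-\xi\|\le e^{-cL/5}$. Then $\|K^j\xi-\xi\|\le e^{-cL/6}$ for $j\le L+1$. Applying the last bound in (\ref{event}) to $T\xi$ gives
\begin{equation}\label{align}
\|\xi-x\,z^\dagger\xi\|=o(1),\qquad\hbox{hence}\qquad|z^\dagger\xi|\ge\tfrac12e^{-cL/50}\sqrt n .
\end{equation}

Any eigenvalue $E\le E(\tau_1)$ of $H$ equals $E(\tau)$ for some $\tau\in[\tau_0,\tau_1]$. By (\ref{link}) it yields a unit vector with $K\xi=\xi$. Since $z^\dagger K=(k-1)(Tz)^\dagger$,
\[
(1-\lambda)z^\dagger\xi=(k-1)\zeta^\dagger K^{L+1}\xi=(k-1)(X_L\zeta)^\dagger T\xi ,
\]
where $\zeta$ too is evaluated at $\hat y$. By (\ref{event}) and (\ref{align}), $|1-\lambda|\le e^{-cL/4}$. So $E=k-1+O(e^{-cL/4})$.

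Now let $u\ne0$ be any combination of the eigenvectors with eigenvalues at most $E(\tau_1)$. Form $\xi$ with $\tau=\tau_k$. Since $\|\xi\|\ge\|Au\|$, Eq.~(\ref{link}) gives $\|K\xi-\xi\|\le e^{-cL/5}\|\xi\|$. By (\ref{align}) the linear functional $u\mapsto z^\dagger\xi$ does not vanish. So these eigenvectors span at most one dimension. As $E(\tau_1)>k-1$, the assertion is proved.

To find the fidelity, fix $\tau\in(\tau_0,\tau_k)$ and put $E=E(\tau)<k-1$. For this $\tau$ the Proposition holds with some $\Lambda<1$, so $(1-K)^{-1}=\sum_{j<L}K^j+o(1)$ in norm. By (\ref{scal}),
\[
z^\dagger(1-K)^{-1}z/\|g\|^2\to k/(1-\lambda).
\]
Take $u=(H-E)^{-1}g$ in (\ref{link}). Then $(1-K)\xi=\tau z$, while $z^\dagger\xi=(k+\tau E)g^\dagger u+\tau\|g\|^2$. With (\ref{ids}) and (\ref{Etau}) this gives
\begin{equation}\label{res}
(k-1-E)\,\la\psi|(H-E)^{-1}|\psi\ra\to\frac{k-1+\lambda}{k+\tau E}=1-\tau m(\tau).
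\end{equation}
The eigenvalues above $E(\tau_1)$ contribute $O(k-1-E)$ to the left side. The remaining eigenvalue, if present, contributes $\F+o(1)$. Let $d\to\infty$ and then $\tau\uparrow\tau_k$. The right side tends to $1-\tau_km(\tau_k)=\F_k>0$. Hence that eigenvalue is present, and $\F\to\F_k$.

\subsection{The harmonic mixture: two bases measured}

For $k=2$ we have $R^2<\lambda=\ell<1$ for all $\tau$. So $\|K^L\|<1$ uniformly on any compact interval of $\tau$, with probability tending to one. Since $E(\tau)\to1$ as $\tau\to\infty$, Eq.~(\ref{link}) shows that the lowest eigenvalue $E_0$ of $H$ is at least $1-o(1)$. Also (\ref{res}) holds for every $\tau$.

By (\ref{res}), $\la\psi|(H-E)^{-1}|\psi\ra$ tends to $\tau m(1+\ell)/(1-\ell)$, which diverges as $\tau\to\infty$. This matrix element is at most $1/(E_0-E)$, so $E_0\to1$. Finally
\[
\F\le(E_0-E)\la\psi|(H-E)^{-1}|\psi\ra\to1-\tau m ,
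\]
which vanishes as $\tau\to\infty$. This completes (ii).

\subsection{Purification by Protocol C}

We show that the error in each iterate behaves like Gaussian noise. The comparison by graph sums follows the approach of \cite{univ}, and the conditioning argument is that of \cite{cond,vamp}. We give the details because here the bases are deterministic and complex, and the input $z$ depends on them.

Let $Z,W$ be independent standard complex Gaussians. A continuous function $f(z,\eta)$ is {\em admissible at level $s$} if
\[
f(e^{i\phi}z,e^{i\phi}\eta)=e^{i\phi}f(z,\eta),\qquad\E[\bar Zf(Z,sW)]=\E[\bar Wf(Z,sW)]=0 .
\]
The {\em next level} $s'$ is defined by $s'^2=(k-1)\E|f(Z,sW)|^2$.

A {\em chain} is a finite sequence $\eta^{i+1}=Gf_i(z,\eta^i)$ starting from $\eta^0=0$ at level $0$. Each $f_i$ is a nonzero polynomial in $z,\eta$ and their conjugates, admissible at the current level. We require that $f_0$ depend on $z$ alone and that the degrees in $(z,\bar z)$ strictly increase.

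\medskip\noindent{\bf Lemma 3.} {\it Let $\eta$ be a member of a chain, at level $s$. Let $P$ be continuous, of polynomial growth, and invariant under a common phase. Then $n^{-1}\sum_\alpha P(z_\alpha,\eta_\alpha)\to\E P(Z,sW)$.}
\medskip

Gaussian laws are determined by their moments, so it is enough to treat polynomials $P$. We allow $P$ to depend on all members of the chain.

We first show that the limit exists and does not depend on the bases. Expand the average as a sum over trees and apply Wick's theorem, with $\E z_\alpha\bar z_\beta=\delta_{\alpha\beta}+G_{\alpha\beta}$. The mean becomes a fixed linear combination of terms $n^{-1}\sum\prod G_{\alpha\beta}$. Each product runs over the edges of a connected directed multigraph, and all vertex labels are summed freely. By phase covariance, every vertex has equal in-degree and out-degree. There are three cases.
\begin{itemize}
\item A single vertex with no edge gives $1$. A single vertex with one loop gives $\tr\,G/n=0$.
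\item Any other vertex of degree two can be summed out using $G^2=(k-2)G+(k-1)$. This leaves graphs of the same kind with fewer edges.
\item If all $V$ vertices have degree at least four, the term is at most $n^{V-1}\mu^{2V}\to0$.
\end{itemize}
So the mean has a limit that depends only on $k$ and the polynomials. In the variance only pairings that join the two trees survive. They give connected graphs with prefactor $n^{-2}$, so the variance tends to zero.

This argument applies equally to $G_H=k\Pi-1$, where $\Pi$ is a Haar-random projector of rank $d$ on ${\mathbb C}^n$ and $z$ is Gaussian with covariance $k\Pi$. Indeed $G_H$ is traceless and obeys the same quadratic relation, and its entries are $O(\ln d/\sqrt d)$ with probability tending to one. It remains to identify the limit for $G_H$.

Put $x^l=f_l(z,\eta^l)$. We show by induction that, up to errors of norm $o(\sqrt n)$, the rows of $(z,\eta^1,\dots,\eta^i)$ are independent copies of a circular Gaussian vector $(Z,\Xi_1,\dots,\Xi_i)$. Here $Z$ is independent of the $\Xi$'s, and $\E\,\Xi_{l+1}\bar\Xi_{l'+1}=(k-1)\E f_l\bar f_{l'}$ with $f_l=f_l(Z,\Xi_l)$. Such errors do not affect polynomial averages, since all empirical moments are bounded by the first part of the proof. The case $i=0$ holds because $z$ has uniform direction and $\|z\|^2/n\to1$.

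For the inductive step, condition on $z,\eta^1,\dots,\eta^i$. The span ${\cal V}$ of $z$ and of the $x^l,\eta^{l+1}$ with $l<i$ is invariant under $G_H$. On ${\cal V}^\perp$ the conditional law of $G_H$ is unitarily invariant.

By admissibility and joint Gaussianity, each $f_l$ is orthogonal to $Z$ and to every $\Xi_{l'}$. The $f_l$ are linearly independent because their degrees differ. So the normalised Gram matrix of the vectors spanning ${\cal V}$ has a nonsingular block-diagonal limit. It follows that
\[
x^i=\sum_{l<i}c_lx^l+x_\perp+o(\sqrt n),
\]
where $x_\perp$ is the projection on ${\cal V}^\perp$ and the $c_l$ are the regression coefficients of $f_i$ on the earlier $f_l$.

On ${\cal V}^\perp$ we have $\tr\,G_H=O(1)$ and $\tr\,G_H^2=(k-1)n+O(1)$. Hence $x_\perp^\dagger G_Hx_\perp=o(n)$ and $\|G_Hx_\perp\|^2=(k-1)\|x_\perp\|^2+o(n)$. The part of $G_Hx_\perp$ orthogonal to $x_\perp$ is uniformly oriented in a subspace of bounded codimension. So, up to $o(\sqrt n)$, $\eta^{i+1}$ equals $\sum c_l\eta^{l+1}$ plus a fresh Gaussian vector with entries of variance $(k-1)\E|f_i-\sum c_lf_l|^2$. This completes the induction and proves the lemma.

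Call a random vector $\eta$ {\em regular at level $s$} if, for every $\varepsilon>0$, some chain ends in a vector $\eta_*$ at a level $s_*$ such that $|s_*-s|\le\varepsilon$ and $\|\eta-\eta_*\|\le\varepsilon\sqrt n$ with probability tending to one. By Lemma 3, $\|\eta\|^2/n\to s^2$ and $z^\dagger\eta/n\to0$.

\medskip\noindent{\bf Lemma 4.} {\it Let $\eta$ be regular and $f$ admissible, both at level $s$, with $|f|\le C(1+|z|^2+|\eta|)$. Then $Gf(z,\eta)$ is regular at the next level.}
\medskip

To prove this, take $\eta_*$ as above. The quantity $\|f(z,\eta)-f(z,\eta_*)\|^2/n$ is small when $\varepsilon$ is small. Indeed, uniform continuity handles the coordinates where $z,\eta_*$ are bounded and $\eta-\eta_*$ is small. The other coordinates form a small fraction, and their contribution is small by the growth bound and Lemma 3.

Next approximate $f(Z,s_*W)$ in $L^2$ by a phase-covariant polynomial. Subtract its projections on $Z$ and $W$, which are small because $s_*$ is close to $s$. Add a small multiple of a covariant polynomial in $z$ of high degree that is orthogonal to $Z$. The result $f_*$ extends the chain. By Lemma 3, $\|(f-f_*)(z,\eta_*)\|^2/n$ converges to the small squared $L^2$ distance. Since $\|G\|\le k$, the lemma follows.

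We apply this first to the starting vector. Take $\tau=\tau_k$, so that $\lambda=1$. With $T$ evaluated at $y$, we have $K(z+\eta)=z+Gf$ for $f=t(y)(z+\eta)-\ell z$. This $f$ is admissible at every level, and (\ref{ids}) gives
\[
s'^2=\tau_k(1-R^2)+R^2s^2 .
\]
So $K^jz-z$ is regular for each fixed $j$, with squared level tending to $\tau_k$.

We have $K^{i+1}z-K^iz=X_i\zeta$. By (\ref{scal}), with $a$ as in (\ref{event}), $\|K^{a-1}z-K^jz\|\le(CR^j+o(1))\sqrt n$. Thus $K^{a-1}z-z$ is regular at level $\sqrt{\tau_k}$, and $\|K^{a-1}z\|^2/n\to1+\tau_k$. By (\ref{align}) and the normalisation of $\xi^0$,
\[
\xi^0=e^{i\phi}K^{a-1}z+o(\sqrt n).
\]
The iteration (\ref{C}) commutes with this phase, so we may drop it. Then $\xi^0-z$ is regular at level $s_0$.

Now consider one step of (\ref{C}) with $\xi=z+\eta$. Replacing $\hat y$ by $y$ changes $\Phi_s$ uniformly by $o(1)$. The new error is therefore $Gf+o(\sqrt n)$, with $f=(\Phi_s(|z|^2,z+\eta)-z)/(k-1)$. This $f$ obeys the growth bound of Lemma 4.

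To check admissibility, let $\xi=Z+sW$. Given $\chi$, the variable $Z$ is Gaussian with mean $\chi$ and variance $v$. Hence $y=|Z|^2$ has conditional mean $|\chi|^2+v$ and variance $v^2+2v|\chi|^2$, and $\E[y(\bar Z-\bar\chi)\,|\,\chi]=v\bar\chi$. Write (\ref{Phi}) as $\Phi_s=\chi+S/J$. Since $|\chi|^2$ is exponential with mean $1-v$,
\[
\E[S\,|\,\chi]=0,\qquad\E[S\bar Z]=\E|S|^2=v\,\E\frac{|\chi|^2}{v+2|\chi|^2}=vJ .
\]
It follows that $\Phi_s-Z$ is orthogonal to $Z$ and $\chi$, and hence to $W$. It also follows that $\E|\Phi_s-Z|^2=v(1/J-1)$.

By (\ref{ids}), $1/J=2+s^2+2\ell(s^2/2)$. So the next level is exactly the one prescribed in (\ref{C}). By Lemma 4, $\xi^j-z$ is regular at level $s_j$ for every $j$. By (\ref{lbound}), $2\ell(s^2/2)\le s\le(1+s^2)/2$, and therefore
\begin{equation}
s_{j+1}^2\le\frac3{2(k-1)}\,s_j^2 .
\end{equation}
Finally,
\[
1-\F\le\frac{\|A^\dagger\xi^j/k-g\|^2}{\|g\|^2}\le\frac{\|\xi^j-z\|^2}{k\|g\|^2}\to s_j^2 .
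\]
This proves (\ref{FC}) and completes the proof of the Theorem.

\section{Conclusion}

We have carried reconstruction by purification from qubits to large dimension without increasing the number of measured bases. The choice of post-measurement state is now decisive. The equal mixture gives vanishing fidelity for every fixed number of bases, whereas the harmonic mixture gives the fidelity $\F_k$ as soon as three bases are measured. Protocol C then reduces the bound on the infidelity by a factor of at most $3/4$ at each step. The bases are explicit and non-adaptive, and the number of copies is optimal up to a factor $d^\epsilon$.

The results are asymptotic in $d$ and concern Haar-typical states. We have not obtained useful error bounds for small $d$. We have also not analysed the maximum entropy state considered in \cite{dh}, and our negative result for two bases concerns only the protocols studied here.

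\end{document}
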